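# On Siegel threefolds, their line bundles and central L-values

Claude

*Autonomous unpublished manuscript*

## Introduction

In [FS], Freitag and Salvati Manni settle the projectivity of Calabi–Yau models of certain Siegel threefolds $\mathcal X$ by computing the map

$$\mathrm{Cl}(\mathcal X)_{\mathbb Q}\longrightarrow\bigoplus_a \mathrm{Cl}(\mathcal X,a)_{\mathbb Q}.\tag{$*$}$$

Here $a$ runs through the 0-dimensional cusps and $\mathrm{Cl}(\mathcal X,a)$ is the analytic local divisor class group. For the threefold of van Geemen and Nygaard they find that the kernel is spanned by the class $\lambda$ of modular forms of weight one. At the end of their Sect. 5 they suggest that this may hold for Siegel threefolds in general. They also notice a link between the local groups and elliptic cusp forms of weight 4.

In this paper we determine the kernel of $(*)$, and the rational Picard group, for every Siegel threefold. The suggested local–global principle is false in general. Its failure is measured exactly by local signs and by the vanishing of central $L$-values of newforms of weight 4.

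Let $G=\mathrm{GSp}_4$. By a *Siegel threefold* we mean the Satake compactification $\mathcal X_\Gamma$ of $\mathcal X_\Gamma^\circ=\mathbb H_2/\Gamma$, where $\Gamma\subset G(\mathbb Q)^+/\mathbb Q^*$ is commensurable with the Siegel modular group. A *split Humbert surface* is the closure of the image of a $G(\mathbb Q)^+$-translate of the set of diagonal matrices. These are the components of the Humbert surfaces of square discriminant. We denote their span in $\mathrm{Cl}(\mathcal X)_{\mathbb Q}$ by $\mathrm{Hum}(\mathcal X)$. The $\mathbb Q$-Cartier classes form the subspace $\mathrm{Pic}(\mathcal X)_{\mathbb Q}$, whose dimension is the Picard number $\rho(\mathcal X)$.

A *newform* $f$ always has weight 4 and trivial character. Its root number is $\varepsilon(f)$ and its central value is $L(f,2)$. In Sect. 2 we recall the Saito–Kurokawa representations $\pi(f,\Sigma)$ of $G(\mathbb A_{\rm fin})$. Here $\Sigma$ is a set of primes at which $f$ is square integrable, and $(-1)^{\#\Sigma}=\varepsilon(f)$.

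**Theorem A.** *Let $\mathcal X=\mathcal X_\Gamma$ be any Siegel threefold.*

1. *The kernel of $(*)$ is $\mathrm{Pic}(\mathcal X)_{\mathbb Q}$. In fact, a divisor is $\mathbb Q$-Cartier on all of $\mathcal X$ as soon as its rational local Chern classes at the 0-dimensional cusps vanish.*
2. *One has $\mathrm{Cl}(\mathcal X)_{\mathbb Q}=\mathrm{Pic}(\mathcal X)_{\mathbb Q}+\mathrm{Hum}(\mathcal X)$ and $\mathrm{Pic}(\mathcal X)_{\mathbb Q}\cap\mathrm{Hum}(\mathcal X)=\mathbb Q\lambda$.*
3. *One has $\rho(\mathcal X)=1+\sum\dim\pi(f,\Sigma)^\Gamma$, where the sum is over the pairs with $\Sigma\neq\emptyset$ or $L(f,2)=0$.*

So three properties are equivalent: the local–global principle, $\rho(\mathcal X)=1$, and generation of the rational class group by split Humbert surfaces.

For the Satake compactification $\mathcal A_N$ of the moduli space of $(1,N)$-polarized abelian surfaces, only the $L$-values matter.

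**Theorem B.** *Let $z(M)$ be the number of newforms of level $M$ with $\varepsilon(f)=+1$ and $L(f,2)=0$. Then*

$$\rho(\mathcal A_N)=1+\sum_{Md^2\mid N}z(M),$$

*the sum being over pairs $(M,d)$ of positive integers. In particular $\rho(\mathcal A_{127})>1$, and $\rho(\mathcal A_N)$ is unbounded.*

Thus, for a prime $p$, the number $\rho(\mathcal A_p)-1$ counts the newforms of level $p$ with positive even analytic rank. For the groups $\Gamma_{2,0}[N]$, defined by $C\equiv0\bmod N$, the principle holds only in very small level.

**Theorem C.** *Let $N$ be squarefree and $\mathcal X=\mathcal X_{\Gamma_{2,0}[N]}$. Then $\rho(\mathcal X)=1$ if and only if $N\in\{1,2,3,5,6,7,11\}$. As the number of prime factors of $N$ tends to infinity, $\rho(\mathcal X)/\dim\mathrm{Cl}(\mathcal X)_{\mathbb Q}$ tends to $1$.*

Theorem A also shows that the method used in [FS] to construct projective small resolutions is exhaustive on every Siegel threefold.

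**Theorem D.** *Let $\mathcal Y\to\mathcal X$ be a projective birational morphism from a normal variety to a Siegel threefold which contracts no divisor. Then $\mathcal Y$ is the blow up of an effective divisor all of whose components are split Humbert surfaces.*

We compare this with earlier work. For orthogonal groups of signature $(2,n)$, Bruinier and Freitag [BF] proved a local–global principle for unimodular lattices. Huang, Li, Müller and Ye [HLMY] proved that the Baily–Borel compactification has Picard number one for $n>8$, under splitting conditions on the lattice. Li and Ye [LY] proved this for all congruence groups when $n\ge10$. Their Question (II) asks in general which special divisor classes extend to the compactification. Siegel threefolds belong to $n=3$.

Our starting point is Weissauer's description of the divisor classes of the *open* threefold [We]; see also He and Hoffman [HH], and Qiu [Qi] for the relation with special cycles. We combine it with the theory of the Saito–Kurokawa lifting, due to Piatetski-Shapiro, Waldspurger, Schmidt and Gan. The central value enters through their criterion for cuspidality. The behaviour of residual classes at the topological boundary belongs to Eisenstein cohomology, compare [Sw1], [Sw2]; we give a direct geometric proof of what we need. Two classical ideas about modular curves are adapted: the Manin–Drinfeld argument and Mazur's winding element [Maz].

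In Sect. 1 we show that the local Chern classes at a cusp fill out exactly the parabolic Eichler cohomology of weight 4. Sect. 2 states the automorphic results that we use. In Sect. 3 we construct line bundles on $\mathcal X$ from cusp forms. In Sect. 4 we identify the local class of one Humbert surface with the winding element. Theorems A and D are proved in Sect. 5, and Theorems B and C in Sect. 6.

## 1. The local class of a divisor at a cusp

After conjugation we may assume that $a$ is the standard cusp $\infty$. We write

$$Z=X+\mathrm iY=\begin{pmatrix}z_0&z_1\\ z_1&z_2\end{pmatrix},\qquad y_j=\operatorname{Im}z_j .$$

Let $V$ be the space of rational symmetric $2\times2$ matrices. Elements $S\in V^*$ are also written as symmetric matrices, by means of the trace pairing $\sigma(ST)$.

The stabilizer $\mathcal P\subset\Gamma$ of the cusp acts by affine maps. Its translations form a lattice $\mathcal T\subset V$. Its linear parts form a group $\mathcal U\subset \mathrm{GL}(V)$, commensurable with the image of $\mathrm{SL}(2,\mathbb Z)$ acting by $Z\mapsto AZ\,{}^t\!A$.

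Let $\mathbb H_2(C)$ be the set of all $Z$ with ${}^tgYg>C$ for all non-zero integral columns $g$. For large $C$, the spaces $U_C=\mathbb H_2(C)/\mathcal P$ are the intersections of $\mathcal X^\circ$ with a fundamental system of neighborhoods of the cusp.

Since $\mathbb H_2(C)$ is convex, $U_C$ has the rational cohomology of $\mathcal P$. The group $\mathcal U$ is virtually free and has no invariants in $\Lambda^2V^*$. Hence $H^2(U_C,\mathbb Q)=H^1(\mathcal U,V^*)$. Divisors on $U_C$ are $\mathbb Q$-Cartier, so we obtain the *local Chern class*

$$c_a:\mathrm{Cl}(\mathcal X,a)_{\mathbb Q}\longrightarrow H^1(\mathcal U,V^*).$$

We embed the upper half plane $\mathbb H$ equivariantly into the cone of positive matrices by

$$\tau=u+\mathrm iv\longmapsto \frac1v\begin{pmatrix}|\tau|^2&u\\ u&1\end{pmatrix}.$$

Then $U_C$ is, in the orbifold sense, a bundle of real 3-tori over the product of $\mathbb H/\mathcal U$ and an interval.

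For indefinite $S\in V^*$, let $H(S)$ be the image in $U_C$ of the set $\sigma(SZ)=0$. This is one of the Heegner divisors of [FS], Sect. 4. Let $\gamma_S\subset\mathbb H$ be the geodesic $\sigma(SY)=0$, co-oriented by $S$.

**1.1 Lemma.** *The class $c_a(H(S))$ is Poincaré dual to a non-zero rational multiple of the locally finite cycle $\gamma_S\otimes S$ on $\mathbb H/\mathcal U$.*

*Proof.* The equation splits into $\sigma(SY)=0$ and $\sigma(SX)=0$. The first defines $\gamma_S$ in the base. The second defines a subtorus of the fibre, whose class in $H^1(\text{fibre},\mathbb Q)=V^*$ is a non-zero multiple of $S$. Replacing $S$ by $-S$ reverses both co-orientations and does not change the cycle. ∎

This is the topological form of the cocycle in [FS], Lemma 4.5. Let $H^1_{\rm par}(\mathcal U,V^*)$ be the space of classes that vanish on all unipotent subgroups.

**1.2 Theorem.** *The image of $c_a$ is $H^1_{\rm par}(\mathcal U,V^*)$. It is spanned by the classes of the $H(S)$ for which $-\det S$ is a square.*

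*Proof.* Pull back and push forward of divisors correspond to restriction and corestriction. So we may assume that $\Gamma$ is the principal congruence subgroup $\Gamma_2[N]$ with $N\ge3$.

*The class of any divisor $D$ is parabolic.* By conjugation it suffices to treat the subgroup $\mathcal N\subset\mathcal U$ of lower triangular unipotent matrices. Let $V'\subset V$ consist of the matrices with upper left entry zero. Fix a general $z_0$ with $y_0>C$. The set $y_2-y_1^2/y_0>C$ lies in $\mathbb H_2(C)$. Its quotient by the Heisenberg group $(\mathcal T\cap V')\rtimes\mathcal N$ is a punctured disc bundle $B$ of negative degree over an elliptic curve.

The zero section of the disc bundle can be contracted. By the Remmert–Stein theorem, the pull back of $D$ to $B$ therefore extends to the full disc bundle. So its Chern class comes from the elliptic curve. It vanishes in $H^2(B,\mathbb Q)$ because the degree of the bundle is non-zero.

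On the other hand, $H^1(\mathcal N,V^*)\cong(V^{\mathcal N})^*$ and $V^{\mathcal N}\subset V'$. Hence

$$H^1(\mathcal N,V^*)\longrightarrow H^1(\mathcal N,V'^*)\subset H^2(B,\mathbb Q)$$

is injective. So $c_a(D)$ vanishes on $\mathcal N$.

*Every parabolic class occurs.* The dual of $H^1(\mathcal U,V^*)$ is $H^1_c(\mathbb H/\mathcal U,V)$. By [AS] this is the space of $\mathcal U$-equivariant modular symbols

$$\Phi(\alpha,\beta)=F(\beta)-F(\alpha),\qquad F:\mathbb P^1(\mathbb Q)\to V .$$

The annihilator of $H^1_{\rm par}$ consists of the symbols for which $F$ itself can be chosen equivariant.

We represent a cusp by a linear form $l\ne0$ on $\mathbb Q^2$ that vanishes on it. We regard elements of $V$ as symmetric bilinear forms in such $l$. The geodesic joining $l$ and $l'$ is $\gamma_S$ for the product $S=ll'$, and $-\det S$ is a square.

Suppose that $\Phi$ annihilates all these $c_a(H(S))$. By Lemma 1.1,

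$$F(l)(l,l')=F(l')(l,l')\qquad\text{for all }l,l'.$$

The left side is linear in $l'$ and the right side is linear in $l$. So the common value is a symmetric bilinear form $b\in V$. After replacing $F$ by $F-b$ we have $F(l)(l,\cdot)=0$ for all $l$. This condition determines $F$ uniquely from $\Phi$. Hence $F$ is equivariant, and $\Phi$ annihilates $H^1_{\rm par}$. ∎

## 2. The automorphic approach

Let $K(N)\subset G(\hat{\mathbb Z})$ be the principal congruence subgroup of level $N\geq 3$. The variety

$$\mathcal M_N=G(\mathbb Q)^+\backslash\,\mathbb H_2\times G(\mathbb A_{\rm fin})/K(N)$$

is a union of copies of $\mathcal X^\circ_{\Gamma_2[N]}$, indexed by $(\mathbb Z/N\mathbb Z)^*$. The Satake boundary has codimension two, so adding it does not change the class group. We put

$$\mathcal C=\varinjlim\mathrm{Cl}(\mathcal M_N)\otimes\mathbb C .$$

This is a representation of $G(\mathbb A_{\rm fin})$. It is also a module over the ring $C^\infty(\hat{\mathbb Z}^*)$ of locally constant functions on the set of components. The Dirichlet characters $\chi$ form a basis of this ring. We view them as characters of $G(\mathbb A)$ through the similitude factor.

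Let $\tau_f=\otimes\tau_v$ be the automorphic representation of $\mathrm{PGL}_2(\mathbb A)$ attached to a newform $f$. Let $\pi_p^+$ be the Langlands quotient of the representation $|\cdot|^{1/2}\tau_p\rtimes|\cdot|^{-1/2}$ induced from the Siegel parabolic group. If $\tau_p$ is square integrable, the local Saito–Kurokawa packet has a second member $\pi_p^-$. In the notation of [RS] the types are as follows [Sc].

| $\tau_p$ | $\pi_p^+$ | $\pi_p^-$ |
|---|---|---|
| principal series | IIb | none |
| $\mathrm{St}$ | VIc | VIb |
| $\xi\,\mathrm{St}$, $\xi\ne1$ quadratic | Vb | non-generic supercuspidal |
| supercuspidal | XIb | non-generic supercuspidal |

Let $\Sigma$ be a set of primes at which $\tau_p$ is square integrable, with $(-1)^{\#\Sigma}=\varepsilon(f)$. We put

$$\pi(f,\Sigma)=\bigotimes_{p\in\Sigma}\pi_p^-\otimes\bigotimes_{p\notin\Sigma}\pi_p^+ .$$

We call the pair $(f,\Sigma)$ *residual* if $\Sigma=\emptyset$ and $L(f,2)\ne0$, and *cuspidal* otherwise.

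We use the following known results. For the first part and the reduction to Saito–Kurokawa lifts see [We], [HH]. For the lifts, their multiplicities and their cuspidality see [PS], [Wa], [Sc], [Ga]; compare also [GT].

**2.1 Theorem.**

1. *The Chern class identifies $\mathrm{Cl}(\mathcal M_N)\otimes\mathbb C$ with the space of square integrable harmonic $(1,1)$-forms, which embeds into $H^2(\mathcal M_N,\mathbb C)$.*
2. *There is a decomposition into pairwise non-isomorphic irreducible representations*
$$\mathcal C=\bigoplus_\chi\mathbb C\,\chi\lambda\ \oplus\bigoplus_{(f,\Sigma)}\mathcal C(f,\Sigma),\qquad \mathcal C(f,\Sigma)=\bigoplus_\chi\pi(f,\Sigma)\otimes\chi .$$
3. *For a cuspidal pair, the forms in $\mathcal C(f,\Sigma)$ are cusp forms. For a residual pair they are residues of Eisenstein series induced from $\tau_f$ on the Siegel parabolic group. In that case their constant terms along this group, restricted to the matrices $\mathrm{diag}(A,{}^t\!A^{-1})$, belong to $\tau_f\otimes|\det|$.*

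By the second part,

$$\mathcal C=\Bigl(\mathbb C\lambda\oplus\bigoplus\pi(f,\Sigma)\Bigr)\otimes C^\infty(\hat{\mathbb Z}^*).$$

Restriction to the neutral components is localization at $1\in\hat{\mathbb Z}^*$, and it is $G(\mathbb Q)^+$-equivariant. Every $\Gamma$ contains some $\Gamma_2[N]$, by the congruence subgroup property. Taking invariants we get

$$\mathrm{Cl}(\mathcal X_\Gamma)\otimes\mathbb C=\mathbb C\lambda\oplus\bigoplus_{(f,\Sigma)}\pi(f,\Sigma)^\Gamma .\tag{1}$$

## 3. Line bundles from cusp forms

Let $\bar{\mathcal M}$ be the Satake compactification of $\mathcal M=\mathcal M_N$. Let $r:\tilde{\mathcal M}\to\bar{\mathcal M}$ be a smooth projective toroidal compactification whose boundary $\Delta$ has simple normal crossings. Then $K_{\tilde{\mathcal M}}+\Delta=3r^*\lambda$.

**3.1 Lemma.** *A line bundle $\mathcal L$ on $\tilde{\mathcal M}$ that is trivial on $\Delta$ is the pull back of a line bundle $\mathcal L_0$ on $\bar{\mathcal M}$. For every split Humbert surface $H$ one has $\mathcal L_0\cdot\lambda\cdot H=0$.*

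*Proof.* Every curve contracted by $r$ lies in $\Delta$. Hence $\mathcal L(-\Delta)\otimes K_{\tilde{\mathcal M}}^{-1}$ is numerically trivial on the fibres of the birational map $r$. The relative Kawamata–Viehweg theorem gives $R^1r_*\mathcal L(-\Delta)=0$.

So a trivializing section on $\Delta$ lifts, locally on $\bar{\mathcal M}$, to a section of $\mathcal L$. The lift has no zero near the given fibre. This proves the first statement.

The surface $H$ is the image of a finite map from a product $Y_1\times Y_2$ of compact modular curves. The pull back of $\lambda$ is numerically a combination of fibres of the two projections. These fibres may be taken over cusps, and then they map into the boundary. But $\mathcal L_0$ has degree zero on all boundary curves, since these are images of curves in $\Delta$. ∎

To produce such bundles we must separate the cusp forms from the first cohomology of the Borel–Serre boundary $\partial$ of $\mathcal M$. For $p\nmid N$ let $\mathbb T_p$ be the spherical Hecke algebra over $\mathbb Q$. We normalize the four spinor Satake parameters so that those of the trivial representation are $p^{\pm3/2},p^{\pm1/2}$.

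**3.2 Lemma.** *Every system of eigenvalues of $\mathbb T_p$ on $H^1(\partial,\mathbb C)$ has a spinor parameter of absolute value at least $p$.*

*Proof.* The boundary is the union of two closed parts $\partial_P$ and $\partial_Q$, belonging to the Siegel and the Klingen parabolic group. Their intersection $\partial_B$ belongs to the Borel group. So there is a Hecke equivariant exact sequence

$$H^0(\partial_B)\longrightarrow H^1(\partial)\longrightarrow H^1(\partial_P)\oplus H^1(\partial_Q).$$

A component of $\partial_R$ is a classifying space of an arithmetic subgroup of $R$. For $R=P,Q$, a homomorphism from such a group to $\mathbb C$ kills the unipotent radical. Indeed, the abelianized radical is a non-trivial irreducible representation of the subgroup $\mathrm{SL}_2$ of the Levi factor.

Hence, in the limit over $N$, each of the three outer spaces is obtained by *unnormalized* induction from $H^0$ or $H^1$, with constant coefficients, of the adelic locally symmetric space of the Levi factor (compare [Sw1]). The centre of the Levi factor acts on this cohomology through characters of finite order.

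The dual Levi factor groups the spinor parameters into blocks, of sizes $(1,2,1)$ for $P$, $(2,2)$ for $Q$ and $(1,1,1,1)$ for $B$. The determinants of the blocks depend only on the central character of the inducing representation. Their absolute values are therefore the same as for the trivial representation.

So for $P$ and $B$ one parameter has absolute value $p^{3/2}$. For $Q$ the product of two parameters has absolute value $p^2$. ∎

A harmonic cusp form $\omega$ is rapidly decreasing. By [Bo] it defines a class $[\omega]_c$ with compact support. This assignment commutes with Hecke operators, and cup products of such classes are computed by integrating the forms.

A line bundle on $\tilde{\mathcal M}$ together with a trivialization on $\Delta$ has a relative Chern class in $H^2(\tilde{\mathcal M},\Delta)=H^2_c(\mathcal M)$.

**3.3 Proposition.** *Let $\omega$ be a cuspidal harmonic $(1,1)$-form on $\mathcal M$. Then $[\omega]_c$ is a complex linear combination of such relative Chern classes. In particular, the divisor class of $\omega$ lies in $\mathrm{Pic}(\bar{\mathcal M})\otimes\mathbb C$.*

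*Proof.* We may assume that $\omega$ lies in one constituent $\pi(f,\Sigma)\otimes\chi$. Choose a prime $p$ that does not divide $N$, the level of $f$, or the conductor of $\chi$. Then $\mathbb T_p$ acts on $\omega$ by a character $\theta$. By Deligne's bound its spinor parameters have absolute values $p^{1/2},1,1,p^{-1/2}$.

By Lemma 3.2, $\theta$ does not occur in $H^1(\partial,\mathbb C)$. So it does not factor through the image of $\mathbb T_p$ in $\operatorname{End}H^1(\partial,\mathbb Q)$. Hence there is a $T\in\mathbb T_p$ that annihilates $H^1(\partial,\mathbb Q)$ and has $\theta(T)\ne0$.

Let $H^2_!$ be the image of the second map in the exact sequence

$$H^1(\partial,\mathbb Q)\longrightarrow H^2_c(\mathcal M,\mathbb Q)\longrightarrow H^2(\mathcal M,\mathbb Q).$$

The operator $T$ on $H^2_c$ factors through a map $s:H^2_!\to H^2_c$. This is a morphism of mixed Hodge structures, because $T$ is a combination of finite étale algebraic correspondences.

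Put $I=H^2_!\cap\mathrm{Cl}(\mathcal M)_{\mathbb Q}$. Divisor classes lie in $F^1$, so $s(I)$ consists of rational classes in $F^1H^2_c$. Moreover $[\omega]\in I\otimes\mathbb C$ and $s([\omega])=\theta(T)[\omega]_c$. Thus $[\omega]_c\in s(I)\otimes\mathbb C$.

It remains to represent a rational class $x\in F^1H^2_c$. The Hodge filtration on $H^2_c$ is induced by the filtration by degree of $\Omega^\bullet(\log\Delta)(-\Delta)$. So $x$ maps to zero in $H^2(\tilde{\mathcal M},\mathcal O(-\Delta))$. With $j:\mathcal M\hookrightarrow\tilde{\mathcal M}$, we have the exponential sequence

$$0\longrightarrow j_!\mathbb Z\longrightarrow\mathcal O(-\Delta)\longrightarrow\ker(\mathcal O^*\to\mathcal O_\Delta^*)\longrightarrow0 .$$

It shows that a non-zero multiple of $x$ is the relative Chern class of a line bundle trivialized on $\Delta$. The last assertion follows from Lemma 3.1. ∎

**3.4 Corollary.** *The class of a non-zero cuspidal harmonic $(1,1)$-form $\omega$ is not a linear combination of split Humbert surfaces.*

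*Proof.* Suppose it is. Apply Proposition 3.3 to $\bar\omega$ and use the second statement of Lemma 3.1. This gives $\int\omega\wedge\bar\omega\wedge\kappa=0$, where $\kappa$ is the invariant Kähler form representing $\lambda$.

The contraction of $\omega$ with $\kappa$ is a harmonic cuspidal function, hence zero. So $\omega$ is primitive. By the pointwise Hodge–Riemann relation, the integral is a non-zero multiple of $\|\omega\|^2$. This is a contradiction. ∎

## 4. A particular Humbert surface

Fix a newform $f$ of level $M$. Let $\Gamma_M\subset\mathrm{Sp}(2,\mathbb Q)$ and $K_M\subset G(\mathbb A_{\rm fin})$ be the stabilizers of the lattice $\mathbb Z\oplus\mathbb Z\oplus M\mathbb Z\oplus\mathbb Z$. These are the paramodular groups, and $\mathcal A_M=\mathcal X_{\Gamma_M}$. The similitude factor maps $K_M$ onto $\hat{\mathbb Z}^*$, so $\mathrm{Cl}(\mathcal A_M)\otimes\mathbb C=\mathcal C^{K_M}$.

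At the standard cusp, $\mathcal U$ is generated by the elliptic modular group $\Gamma_0(M)$ and $\mathrm{diag}(1,-1)$. The form

$$\omega_f=f(\tau)\begin{pmatrix}\tau^2&\tau\\ \tau&1\end{pmatrix}d\tau$$

is closed, $\Gamma_0(M)$-equivariant with values in $V_{\mathbb C}$, and rapidly decreasing. So we can define a linear form on the class group by

$$\ell_f(x)=\int_{\mathbb H/\Gamma_0(M)}\sigma\bigl(c_\infty(x)\wedge\omega_f\bigr).$$

**4.1 Lemma.** *The form $\ell_f$ vanishes on $\lambda$. It vanishes on $\mathcal C(g,\Sigma)^{K_M}$ unless $(g,\Sigma)$ is residual and $g=f$.*

*Proof.* The class $\lambda$ is $\mathbb Q$-Cartier, and cuspidal classes have representatives with compact support. So their local Chern classes vanish.

Let $(g,\emptyset)$ be residual, and let $\omega$ be the harmonic form of a class $x\in\mathcal C(g,\emptyset)^{K_M}$. On the torus bundle $\mathbb H_2/\mathcal P$, the form $\omega$ is cohomologous to its average over the fibres, that is, to its constant term. The part of this average that has degree one in $dX$ is a closed 1-form with values in $V^*_{\mathbb C}$. Its restriction to $\mathbb H$ represents $c_\infty(x)$.

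Lift this form to $\Gamma_0(M)\backslash\mathrm{SL}(2,\mathbb R)$. By Theorem 2.1(3), its coefficients come from automorphic forms in $\tau_g$. They are fixed by the adelic group $K_0(M)$, since $K_M$ contains $\mathrm{diag}(A,{}^t\!A^{-1})$ for $A\in K_0(M)$. The coefficients of $\omega_f$ come from $K_0(M)$-fixed forms in $\tau_f$.

Hence $\ell_f(x)$ is a sum of integrals over $\mathrm{PGL}_2(\mathbb Q)\backslash\mathrm{PGL}_2(\mathbb A)$ of products of a form in $\tau_g$ and a form in $\tau_f$. These representations are self-dual, so the integrals vanish for $g\ne f$. ∎

**4.2 Proposition.** *Let $H\subset\mathcal A_M$ be the split Humbert surface $z_1=0$. Then $\ell_f(H)=c\,L(f,2)$ with a constant $c\ne0$.*

*Proof.* The group $\Gamma_M$ contains a product of two groups, acting on $z_0$ and on $z_2$ respectively, each conjugate to $\mathrm{SL}(2,\mathbb Z)$. So $H$ is the image of a finite map $\mathbb P^1\times\mathbb P^1\to\mathcal A_M$, where each factor has exactly one cusp.

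Only the pair of cusps maps to a 0-dimensional cusp of $\mathcal A_M$. Hence $H$ has a single branch at $\infty$, namely $H(S)$ with $S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

The geodesic $\gamma_S$ is the imaginary axis. The matrix $\mathrm{diag}(1,-1)$ sends $S$ to $-S$, so the $\mathcal U$-orbit of the cycle $\gamma_S\otimes S$ is a single $\Gamma_0(M)$-orbit. By Lemma 1.1, $\ell_f(H)$ is a non-zero multiple of

$$\int_0^{\mathrm i\infty}\sigma(S\omega_f)=2\int_0^{\mathrm i\infty}f(\tau)\,\tau\,d\tau=-\frac{L(f,2)}{2\pi^2}.\qquad∎$$

## 5. The Picard group and projective modifications

*Proof of Theorem A.* We consider three subspaces of $\mathcal C$:

- $\mathcal C_{\rm Pic}$, spanned by the divisors that are Cartier on the Satake compactification;
- $\mathcal C_{\rm ker}$, the common kernel of all local Chern classes at 0-dimensional cusps;
- $\mathcal C_{\rm Hum}$, spanned by the split Humbert surfaces.

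Clearly $\mathcal C_{\rm Pic}\subset\mathcal C_{\rm ker}$.

Each of the three conditions is imposed component by component. Each is preserved by pull back and push forward along the finite maps of Siegel threefolds induced by elements of $G(\mathbb Q)^+$. For the first condition one uses the norm of a line bundle, and for the second restriction and corestriction.

So the three spaces are stable under $G(\mathbb A_{\rm fin})$ and under multiplication by the characters $\chi$. By Theorem 2.1(2), each is the direct sum of some of the blocks $\bigoplus_\chi\mathbb C\chi\lambda$ and $\mathcal C(f,\Sigma)$. We locate these blocks.

*The first block* lies in $\mathcal C_{\rm Pic}$. It also lies in $\mathcal C_{\rm Hum}$, because Igusa's cusp form $\chi_{10}$ vanishes exactly on the modular translates of the diagonal.

*A cuspidal block* lies in $\mathcal C_{\rm Pic}$ by Proposition 3.3. It does not lie in $\mathcal C_{\rm Hum}$ by Corollary 3.4.

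*For a residual block* $\mathcal C(f,\emptyset)$, take the surface $H$ of Proposition 4.2. Let $x$ be the component of its class in this block. Then $x\in\mathcal C_{\rm Hum}$. By Lemma 4.1,

$$\ell_f(x)=\ell_f(H)=c\,L(f,2)\neq0 .$$

So the block lies in $\mathcal C_{\rm Hum}$ and does not lie in $\mathcal C_{\rm ker}$.

Therefore $\mathcal C_{\rm Pic}=\mathcal C_{\rm ker}$ is the sum of the first block and the cuspidal blocks. The space $\mathcal C_{\rm Hum}$ is the sum of the first block and the residual blocks.

We now restrict to the neutral components and take $\Gamma$-invariants, as in (1). The kernel of $(*)$ lies between $\mathrm{Pic}(\mathcal X)_{\mathbb Q}$ and the kernel of the local Chern classes. All three statements follow. ∎

*Proof of Theorem D.* Let $D$ be the image in $\mathcal X$ of an ample Cartier divisor on $\mathcal Y$. Since no divisor is contracted,

$$\mathcal Y=\operatorname{Proj}_{\mathcal X}\bigoplus_{n\ge0}\mathcal O(nD).$$

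This does not change if $D$ is replaced by a positive multiple, or if a Cartier divisor is added to $D$. By Theorem A(2), we may thus assume that all components of $D$ are split Humbert surfaces.

Every split Humbert surface is a component of an effective Cartier divisor that consists of split Humbert surfaces. One takes the divisor of a suitable power of the norm to $\Gamma$ of a translate of $\chi_{10}$. Subtracting such divisors, we reach $D=-E$ with $E$ effective.

For suitable $k$, the algebra $\bigoplus_n\mathcal O(-nkE)$ is generated in degree one. So $\mathcal Y$ is the blow up of the ideal of $kE$. ∎

## 6. Examples

**1) Polarized abelian surfaces.** We use the following facts about vectors fixed by the paramodular group of level $p^n$ ([RS], Table A.12 and Theorem 3.4.3). Let $p^e$ be the conductor of $\tau_p$, and let $\chi_p^2=1$.

- The representation $\pi_p^-\otimes\chi_p$ has no fixed vector.
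- The same holds for $\pi_p^+\otimes\chi_p$ if $\chi_p$ is ramified.
- The fixed space of $\pi_p^+$ has dimension $\lfloor(n-e)/2\rfloor+1$ for $n\ge e$, and is zero for $n<e$.

*Proof of Theorem B.* The group $K_N$ contains the scalars $\hat{\mathbb Z}^*$, so only characters with $\chi^2=1$ can contribute to $\mathcal C^{K_N}$. By the facts above, $\Sigma=\emptyset$ and $\chi$ is unramified everywhere. Hence $\chi=1$ and $\varepsilon(f)=+1$.

Such a newform of level $M$ contributes with multiplicity $\#\{d;\ Md^2\mid N\}$. Theorem A now gives the formula.

The rational newform 127.4.a.a has root number $+1$ and $L(f,2)=0$ ([DSW], [LMF]). So $\rho(\mathcal A_{127\cdot4^k})\ge k+2$ for all $k\ge0$. ∎

In prime level we can also say which local classes are global.

**6.1 Proposition.** *Let $p$ be a prime. A class in $H^1_{\rm par}(\mathcal U,V^*)$ at the standard cusp of $\mathcal A_p$ comes from $\mathrm{Cl}(\mathcal A_p)_{\mathbb Q}$ if and only if it pairs to zero with $\omega_f$ for every newform $f$ of level $p$ with $L(f,2)=0$.*

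*Proof.* All cusp forms of weight 4 and level $p$ are new. The matrix $\mathrm{diag}(1,-1)$ interchanges the holomorphic and the antiholomorphic part in the Eichler–Shimura isomorphism. So the pairings with the $\omega_f$ are coordinates on $H^1_{\rm par}(\mathcal U,V^*)\otimes\mathbb C$. By Lemma 4.1 and Proposition 4.2, the global classes span exactly the coordinate axes with $L(f,2)\ne0$. ∎

**2) The groups $\Gamma_{2,0}[N]$.** Let $\nu(n)$ be the number of prime factors of $n$. Let $d(M)$ be the number of newforms of level $M$. Let $d^*(M)$ be the number of those for which all Atkin–Lehner signs $w_p$ are $+1$ and $L(f,2)\ne0$.

**6.2 Proposition.** *For squarefree $N$ and $\mathcal X=\mathcal X_{\Gamma_{2,0}[N]}$,*

$$\dim\mathrm{Cl}(\mathcal X)_{\mathbb Q}=1+\sum_{M\mid N}3^{\nu(N/M)}d(M),\qquad \rho(\mathcal X)=1+\sum_{M\mid N}3^{\nu(N/M)}\bigl(d(M)-d^*(M)\bigr).$$

*Proof.* A representation with Iwahori-fixed vectors has unramified inducing data. So $\chi=1$, and the level $M$ of $f$ divides $N$.

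By [RS], Table A.15, the spaces fixed by the Siegel congruence subgroup of level $p$ have dimensions $3,1,1,0$ for the types IIb, Vb, VIb, VIc. For supercuspidal representations they are zero.

For $p\mid M$ we have $\tau_p=\mathrm{St}$ exactly if $w_p=-1$. So the only set that contributes is $\Sigma=\{p\mid M;\ w_p=-1\}$. It satisfies the parity condition, because $\varepsilon(f)=\prod w_p$ in weight 4. Now apply (1) and Theorem A. ∎

*Proof of Theorem C.* By [Gr], there is a non-zero Jacobi cusp form of weight 3 and index $N$ unless $N\le12$ or $N\in\{14,15,16,18,20,24,30,36\}$. By [SZ], such a form gives a newform of level dividing $N$ with $\varepsilon(f)=-1$. Then some $w_p=-1$, and $\rho>1$.

For the remaining squarefree $N$ we use the tables [LMF]. In each of the levels $10$, $14$, $15$ there is a newform with two signs $-1$. This gives $\rho>1$ for $N=10,14,15,30$. There are no newforms of level $1,2,3$. Those of level $5,6,7,11$ have all signs $+1$ and $L(f,2)\ne0$. This proves the first statement.

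For the second statement we use the dimension formulas of [Ma], together with the standard upper bound for class numbers. For every $\delta>0$ they give

$$d(M)=\tfrac14\varphi(M)+O(M^\delta),\qquad d^*(M)\le2^{-\nu(M)}d(M)+O(M^{1/2+\delta}).$$

Inserting this in Proposition 6.2, we find

$$1-\frac{\rho(\mathcal X)}{\dim\mathrm{Cl}(\mathcal X)_{\mathbb Q}}\ \le\ \prod_{p\mid N}\frac{p+5}{2p+4}+O(N^{-1/2+2\delta}).$$

Each factor of the product is at most $7/8$. ∎

Pull back is injective on rational Picard groups. So $\rho(\mathcal X_{\Gamma_2[N]})>1$ whenever $N$ has a squarefree divisor outside the list in Theorem C. Moreover, every Siegel threefold is covered by Siegel threefolds of arbitrarily large Picard number.

**3) The threefold of van Geemen and Nygaard.** It is a complete intersection, so $\rho=1$ by the Grothendieck–Lefschetz theorem. Theorem A now gives, without computation, the kernel found in [FS] and the fact that split Humbert surfaces generate the rational class group.

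At the standard node, the orientation preserving part of $\mathcal U$ is conjugate to $\Gamma_0(8)$ ([FS], Lemma 5.1). The cusp forms of weight 4 for this group are the multiples of $\eta(2\tau)^4\eta(4\tau)^4$. So Theorem 1.2 identifies the rational class group of the node with the line spanned by the $\mathcal U$-invariant Eichler class of this form.

**Final Remark.** All results concern class groups tensored with $\mathbb Q$; we do not determine Cartier indices. We also do not know whether $\rho(\mathcal A_p)>1$ for infinitely many primes $p$. By Theorem B, this is equivalent to the existence of infinitely many newforms of weight 4 and prime level with positive even analytic rank.
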